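\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{algorithmic}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\title[Blanco's algorithm for Hodge ideals]{A short correctness proof for Blanco's algorithm for Hodge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the correctness of Blanco's algorithm \cite{Bla22}, which computes pieces of the \(V\)-filtration of Kashiwara and Malgrange along a polynomial, and with them its Hodge ideals and multiplier ideals. The proof rests on one membership test, obtained from B\'ezout's identity. It uses neither the uniqueness of the \(V\)-filtration nor the \(V\)-filtration of the localization. It also shows that the kernel computations in the algorithm can be replaced by adjoining a single polynomial in \(s\).
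\end{abstract}

\maketitle

\section{Introduction}

Let \(R=\mathbb{C}[x_1,\dots,x_n]\), let \(D\) be its Weyl algebra, and let \(f\in R\) be non-constant. For \(f\) reduced and \(\alpha\in\mathbb{Q}_{>0}\), Saito's theory \cite{Sai88, Sai90} provides a Hodge filtration on the \(D\)-module \(R[f^{-1}]f^{-\alpha}\). Musta\c{t}\u{a} and Popa \cite{MP19a, MP19b} encode it in the Hodge ideals \(I_k(f^\alpha)\subseteq R\), given by
\[ F_k\big(R[f^{-1}]f^{-\alpha}\big)=I_k(f^\alpha)\,f^{-k-\alpha}. \]
Let \(V^\bullet\) be the filtration of Kashiwara and Malgrange \cite{Kas83, Mal83} on the direct image \(\iota_+R=\bigoplus_{j\geq 0}R\,\partial_t^j\delta\) of \(R\) by the graph embedding of \(f\). By \cite{MP20}, the ideal \(I_p(f^\alpha)\) can be read off from the \(R\)-module
\[ G_pV^\alpha:=V^\alpha\cap\bigoplus_{j=0}^p R\,\partial_t^j\delta. \]

For \(p=0\) these modules are multiplier ideals \cite{BS05}, which can be computed by the methods of Shibuta \cite{Shi11} and of Berkesch and Leykin \cite{BL10}. Blanco \cite{Bla22} gave an algorithm that finds generators of \(G_pV^\alpha\) for every \(p\) and every \(\alpha\in\mathbb{Q}\cap(0,1]\). We always refer to its corrected arXiv version, which L\H{o}rincz and Perlman \cite{LP26} have recently implemented and extended. The only proof of correctness that we know is the original one. That proof passes to the \(V\)-filtration of the localization \(\iota_+R[f^{-1}]\). It checks the defining conditions of a \(V\)-filtration on the computed modules, comparing different values of \(p\) and \(\alpha\), and so relies implicitly on the uniqueness of such filtrations. It then returns to \(\iota_+R\) by a lemma of Saito \cite[Lemme 3.1.7]{Sai88}.

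In this work we replace all of these steps by a test that does not involve \(p\). For \(u\in R[f^{-1},s]f^s\) and \(\alpha\in\mathbb{Q}\cap(0,1]\),
\begin{equation}\label{eq:test}
u\in V^\alpha \iff c(s)u\in D[s]f^{s+1}\ \text{ for some } c\neq 0 \text{ with all roots}\leq-\alpha.
\end{equation}
Both implications follow in a few lines from one polynomial in \(s\) that sends \(V^\alpha\) into \(t^kV^\alpha\) for a large \(k\). The algorithm then simply solves \eqref{eq:test} for \(u=Pf^{s-p}\) with \(P\in D[s]\). Besides standard Gr\"obner basis routines, we use only the existence of the \(V\)-filtration on \(\iota_+R\) and the fact that the roots of the Bernstein--Sato polynomial are negative rational numbers. Both are also used in \cite{Bla22}.

The idea behind \eqref{eq:test} is classical. It is implicit in Malgrange's construction \cite{Mal83}, on which Blanco modeled his algorithm. The test is a variant of Sabbah's description \cite{Sab87} of \(V^\alpha\) by the \(b\)-functions of its elements, with a fixed submodule in place of one that depends on \(u\); for \(u\in Rf^s\) this device is Shibuta's \cite{Shi11}. A closely related result of L\H{o}rincz and Yang \cite[\S1.1]{LY26} determines the minimal polynomial in \(s\) that sends \(gf^s\) into \(V^\alpha\). Our contribution is the direct proof of \eqref{eq:test} and the reduction of Blanco's theorem to it. We also justify a point that the argument in \cite{Bla22} does not cover, namely that the Gr\"obner basis elements kept in the last step generate over \(R\); see Remark~\ref{rmk:multiples}.

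Section~\ref{sec:v} fixes the notation and proves \eqref{eq:test}. Section~\ref{sec:alg} states the algorithm, proves that it is correct for any non-constant \(f\), reduced or not, and ends with the consequences and an example.

\section{The \texorpdfstring{\(V\)}{V}-filtration of Kashiwara and Malgrange}\label{sec:v}

All varieties involved are affine, so we work with global sections.

\subsection{The graph embedding}
We use Malgrange's model for \(\iota_+R\). On the \(D[s]\)-module \(N:=R[f^{-1},s]f^s\), define \(D\)-linear operators
\[ t\cdot h(s)f^s:=h(s+1)f^{s+1},\qquad \partial_t:=-st^{-1}. \]
Here \(t\) is bijective and \(ts=(s+1)t\), so \([\partial_t,t]=1\) and \(s=-\partial_tt\). Put \(\delta:=f^s\) and \(Q_j(z):=z(z+1)\cdots(z+j-1)\), with \(Q_0=1\). By induction, \(\partial_t^j\delta=Q_j(-s)f^{s-j}\), so these elements form a basis of \(N\) over \(R[f^{-1}]\). The relations \(t\delta=f\delta\) and \(\partial_{x_i}\delta=-\frac{\partial f}{\partial x_i}\partial_t\delta\) identify their \(R\)-span with the \(D\langle t,\partial_t\rangle\)-module \(\iota_+R\). In this basis,
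\begin{equation}\label{eq:dictionary}
hf^{s-p}=\sum_j h_jf^{j-p}\,\partial_t^j\delta\qquad\text{for}\quad h=\sum_j h_jQ_j(-s),\quad h_j\in R.
\end{equation}

The \(V\)-filtration \((V^\alpha)_{\alpha\in\mathbb{Q}}\) of \(\iota_+R\), which exists by \cite{Kas83, Mal83}, is decreasing and exhaustive. It is discrete and left continuous, that is, constant on the intervals \((i/\ell,(i+1)/\ell]\), \(i\in\mathbb{Z}\), for some integer \(\ell>0\). Its remaining defining conditions are, as in \cite{Bla22}:
\begin{enumerate}[(i)]
\item each \(V^\alpha\) is a finitely generated \(D\langle s,t\rangle\)-module;
\item \(tV^\alpha\subseteq V^{\alpha+1}\), with equality if \(\alpha>0\);
\item \(\partial_tV^\alpha\subseteq V^{\alpha-1}\);
\item \(s+\alpha\) is nilpotent on \(V^\alpha/V^{>\alpha}\).
\end{enumerate}

\subsection{Hodge ideals and the \texorpdfstring{\(V\)}{V}-filtration}
The next two results serve only to derive Corollary~\ref{cor:ideals}. Let \(\alpha\in\mathbb{Q}_{>0}\).

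\begin{theorem}[{\cite[Theorem \(\mathrm{A}'\)]{MP20}}]\label{thm:MP}
For \(f\) reduced, \(I_k(f^\alpha)\) is the image of \(G_kV^\alpha\) under the \(R\)-linear map \(\sum_{j=0}^k v_j\partial_t^j\delta\mapsto\sum_{j=0}^k Q_j(\alpha)f^{k-j}v_j\).
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.1]{BS05}}]\label{thm:BS}
The multiplier ideals of \(f\) satisfy \(\mathcal{J}(f^\alpha)\,\delta=G_0V^{\alpha+\epsilon}\) for \(0<\epsilon\ll1\).
\end{theorem}

\subsection{The Bernstein--Sato polynomial}
Set \(L:=D[s]f^{s+1}=D[s]\,t\delta\), a \(D\langle s,t\rangle\)-submodule of \(\iota_+R\). The Bernstein--Sato polynomial \(b_f(s)\) is the monic generator of the ideal \(\{c\in\mathbb{C}[s]\mid c(s)\delta\in L\}\). This ideal is non-zero \cite{Ber72}, and the roots of \(b_f\) are negative rational numbers \cite{Kas76}.

\begin{proposition}\label{prop:test}
Let \(\alpha\in\mathbb{Q}\cap(0,1]\) and \(u\in N\). Then \(u\in V^\alpha\) if and only if \(c(s)u\in L\) for some non-zero \(c\in\mathbb{C}[s]\) with all its roots in \((-\infty,-\alpha]\).
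\end{proposition}

\begin{proof}
We first recall the standard reason why \(\delta\in V^0\). If \(\delta\in V^\beta\setminus V^{>\beta}\), then \(b_f(s)\delta\in D[s]\,t\delta\subseteq V^{\beta+1}\). So \(b_f(-\beta)=0\) by (iv), and \(\beta>0\). Hence \(\delta\in V^0\) and \(L\subseteq V^1\subseteq V^\alpha\).

High powers of \(t\) clear denominators, so they send any given element of \(N\) into \(R[s]f^{s+1}\subseteq L\). Apply this to \(u\) and to finitely many generators of \(V^\alpha\). Since \(t\,D\langle s,t\rangle=D\langle s,t\rangle\,t\), we get \(k\geq1\) with \(t^ku\in L\) and \(t^kV^\alpha\subseteq L\). By (iv) at the finitely many jumps in \([\alpha,\alpha+k)\), and by (ii), there is a polynomial \(a\neq0\) with all its roots in \((-\alpha-k,-\alpha]\) such that
\[ a(s)V^\alpha\subseteq V^{\alpha+k}=t^kV^\alpha\subseteq L\subseteq V^\alpha. \]

If \(u\in V^\alpha\), take \(c=a\). Conversely, suppose that \(c(s)u\in L\subseteq V^\alpha\), with \(c\) as in the statement. As \(t^ku\in V^\alpha\), we have
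\[ t^k\,a(s-k)u=a(s)\,t^ku\in t^kV^\alpha, \]
and cancelling \(t^k\) gives \(a(s-k)u\in V^\alpha\). The roots of \(a(s-k)\) are greater than \(-\alpha\), so it is coprime to \(c(s)\). B\'ezout's identity yields \(u\in V^\alpha\).
\end{proof}

\section{The algorithm}\label{sec:alg}

Fix an integer \(p\geq0\). For \(\alpha\in\mathbb{Q}\cap(0,1]\), consider the following left ideal of \(D[s]\) and ideal of \(R[s]\):
\[ W_\alpha:=\{P\in D[s]\mid Pf^{s-p}\in V^\alpha\},\qquad \mathfrak{a}_\alpha:=W_\alpha\cap R[s]. \]

\subsection{The \texorpdfstring{\(s\)}{s}-parametric annihilator and the Modulo operation}
The algorithm calls three standard routines. The first computes generators of \(\Ann_{D[s]}f^s\) \cite[Algorithm 5.3.6]{SST00}. The second is elimination: given a Gr\"obner basis of a left ideal for an order that eliminates some variables, its elements free of those variables generate the intersection of the ideal with the subalgebra in the other variables. The third, \(\textsc{Modulo}(s-\lambda,K)\), takes a finite set \(K\subseteq D[s]\) and returns generators of the left ideal \(\{P\in D[s]\mid(s-\lambda)P\in D[s]K\}\) \cite[Lemma 9]{Lev05}.

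\subsection{Generators over \texorpdfstring{\(R\)}{R}}
A monomial order on \(R[s]\) that eliminates \(s\) makes \(s\) larger than every monomial of \(R\), so it compares degrees in \(s\) first. We write \(\ini(\cdot)\) for initial monomials and initial ideals.

\begin{lemma}\label{lem:generators}
Let \(H\) be a Gr\"obner basis of \(\mathfrak{a}_\alpha\) for such an order, and let \(0\leq k\leq p\). The elements \(hf^{s-p}\) with \(h\in H\) and \(\deg_sh\leq k\) generate \(G_kV^\alpha\) over \(R\).
\end{lemma}

\begin{proof}
By \eqref{eq:dictionary}, the map \(h\mapsto hf^{s-p}\) identifies \(\{h\in\mathfrak{a}_\alpha\mid\deg_sh\leq k\}\) with \(G_kV^\alpha\). By the division algorithm, it suffices to show that each monomial \(ms^e\in\ini(\mathfrak{a}_\alpha)\), with \(m\in R\) and \(e\leq p\), is divisible by \(\ini(h)\) for some \(h\in H\) with \(\deg_sh=e\). We may take \(m\) minimal under divisibility for the given \(e\). Then some \(h\in H\) has \(\ini(h)=ms^d\) with \(d\leq e\).

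Suppose that \(d<e\). As \(hf^{s-p}\in\iota_+R\) and \(d<p\), \eqref{eq:dictionary} shows that \(f\) divides \(h\). Choose a variable \(x_i\) dividing \(\ini(f)\), so that \(\ini(\partial f/\partial x_i)=\ini(f)/x_i\). Applying \(\partial_{x_i}\) to \(hf^{s-p}\in V^\alpha\) gives
\[ (s-p)\,\frac{h}{f}\,\frac{\partial f}{\partial x_i}+\frac{\partial h}{\partial x_i}\in\mathfrak{a}_\alpha. \]
This element has initial monomial \((m/x_i)s^{d+1}\), contradicting the minimality of \(m\).
\end{proof}

\begin{remark}\label{rmk:multiples}
The elimination property, which is what \cite{Bla22} invokes here, gives only the larger generating set of all \(s^ihf^{s-p}\) with \(h\in H\) and \(i+\deg_sh\leq k\). For an arbitrary ideal, such as \((x_1)\subseteq R[s]\), the multiples with \(i>0\) cannot be dropped. The argument with \(\partial_{x_i}\) is needed only because the algorithm drops them.
\end{remark}

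\subsection{The algorithm}
The following is \cite[Algorithm 1]{Bla22} in our notation.\footnote{In \cite{Bla22} the last step substitutes \(s=-\partial_tt\) and expands in the operators \(\partial_t^jt^j\). This is our Line~\ref{l:B}, because \(\partial_t^jt^j=Q_j(\partial_tt)\). We correct two misprints: \(b(s)\) may have non-negative roots, which are not used, and the range of the last loop carries no shift ``\(+k\)''.}

\begin{algorithm}[Blanco]\label{alg}\leavevmode
\begin{algorithmic}[1]
\REQUIRE A non-constant \(f\in R\) and an integer \(p\geq0\).
\ENSURE Generators over \(R\) of all \(G_pV^\alpha\) with \(\alpha\in\mathbb{Q}\cap(0,1]\).
\STATE \(G\gets\) Gr\"obner basis of \(\Ann_{D[s]}f^s\)
\STATE \(J\gets\) left ideal of \(D[s]\) generated by \(G|_{s\mapsto s-p}\) and \(f^{p+1}\)
\STATE \(b(s)=\prod_\lambda(s-\lambda)^{n_\lambda}\gets\) generator of \(J\cap\mathbb{C}[s]\), found by elimination\label{l:b}
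\FOR{each root \(\lambda<0\) of \(b\)}
  \STATE \(K_\lambda\gets\) result of applying \(\textsc{Modulo}(s-\lambda,\,\cdot\,)\) \(n_\lambda\) times to generators of \(J\)
\ENDFOR
\STATE \(A\gets\bigcup_{\lambda<-1}K_\lambda\)\label{l:init}
\FOR{each root \(\lambda\in[-1,0)\) of \(b\), in increasing order}
  \STATE \(A\gets\) Gr\"obner basis of \(D[s]A+D[s]K_\lambda\) for an order eliminating \(\partial_{x_1},\dots,\partial_{x_n}\)\label{l:A}
  \STATE \(H_\lambda\gets\) Gr\"obner basis of the ideal \((A\cap R[s])\) for an order eliminating \(s\)
  \STATE \(B_\lambda\gets\big\{\sum_{j=0}^ph_jf^{j-p}\,\partial_t^j\delta\ \big|\ \sum_{j=0}^ph_jQ_j(-s)\in H_\lambda,\ h_j\in R\big\}\)\label{l:B}
\ENDFOR
\RETURN the sets \(B_\lambda\)
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Blanco]\label{thm:main}
In Algorithm~\ref{alg}, the polynomial \(b\) is non-zero, its roots are rational, and \(-1\) is one of them. If \(\alpha\in\mathbb{Q}\cap(0,1]\) and \(\lambda\) is the largest root of \(b\) with \(\lambda\leq-\alpha\), then \(B_\lambda\) generates the \(R\)-module \(G_pV^\alpha\).
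\end{theorem}

\begin{proof}
The set \(G|_{s\mapsto s-p}\) generates the annihilator of \(f^{s-p}=t^{-p}f^s\), and \(L\) is generated by \(f^{p+1}\cdot f^{s-p}\). Hence
\begin{equation}\label{eq:J}
J=\{P\in D[s]\mid Pf^{s-p}\in L\}.
\end{equation}
Since \(b_f(s-k)f^{s-k}\in D[s]f^{s-k+1}\), the ideal \(J\) contains \(\prod_{k=0}^pb_f(s-k)\). So \(b\) is non-zero and has rational roots. Setting \(s=-1\) in \(b(s)f^s\in D[s]f^{s+1}\) gives \(b(-1)/f\in R\), so \(b(-1)=0\).

The module \(D[s]/J\) is killed by \(b(s)\), so it is the direct sum of the generalized eigenspaces of \(s\). By construction, \(K_\mu\) generates the preimage in \(D[s]\) of the one with eigenvalue \(\mu\). After Line~\ref{l:A} is run for \(\lambda\), the set \(A\) thus generates the preimage of the sum of those with \(\mu\leq-\alpha\). This preimage consists of the \(P\) such that \(c(s)P\in J\) for some \(c\neq0\) with all its roots in \((-\infty,-\alpha]\). By \eqref{eq:J} and Proposition~\ref{prop:test}, it equals \(W_\alpha\).

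By elimination, \(H_\lambda\) is a Gr\"obner basis of \(\mathfrak{a}_\alpha\). By \eqref{eq:dictionary}, \(B_\lambda\) is the set of \(hf^{s-p}\) with \(h\in H_\lambda\) and \(\deg_sh\leq p\), and Lemma~\ref{lem:generators} finishes the proof.
\end{proof}

We recover the two applications in \cite{Bla22}, with explicit generators.

\begin{corollary}\label{cor:ideals}
Let \(\alpha\) and \(\lambda\) be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item If \(f\) is reduced and \(0\leq k\leq p\), then \(I_k(f^\alpha)\) is generated by the polynomials \(f^{k-p}\,h|_{s=-\alpha}\) with \(h\in H_\lambda\) and \(\deg_sh\leq k\).
\item If \(\alpha<1\) and \(\mu\) is the largest root of \(b\) with \(\mu<-\alpha\), then \(\mathcal{J}(f^\alpha)\) is generated by \(f^{-p}(H_\mu\cap R)\).
\end{enumerate}
\end{corollary}

\begin{proof}
Insert the generators from Lemma~\ref{lem:generators}, expanded by \eqref{eq:dictionary}, in Theorems~\ref{thm:MP} and~\ref{thm:BS}.
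\end{proof}

Comparing the finitely many ideals in (b) gives the jumping numbers in \((0,1)\). The others are the positive integers and the translates of these numbers by positive integers, because \(\mathcal{J}(f^{\alpha+1})=f\mathcal{J}(f^\alpha)\); see \cite[Chapter 9]{Laz04}.

The membership test also gives a closed formula for \(W_\alpha\). Formulas of this shape, under restrictions on the roots of \(b_f\), appear in \cite[\S3]{CNS19} and \cite{BD24}.

\begin{corollary}\label{cor:closed}
For \(\alpha\in\mathbb{Q}\cap(0,1]\), let \(q_\alpha(s)\) be the product, with multiplicities, of the linear factors of \(\prod_{k=0}^pb_f(s-k)\) whose root is greater than \(-\alpha\). Then
\[ W_\alpha=\Ann_{D[s]}f^{s-p}+D[s]f^{p+1}+D[s]q_\alpha(s). \]
\end{corollary}

\begin{proof}
The right side is \(J+D[s]q_\alpha\). It lies in \(W_\alpha\) by \eqref{eq:J} and Proposition~\ref{prop:test}, since the full product lies in \(J\). Conversely, if \(P\in W_\alpha\), the same proposition gives \(c\) coprime to \(q_\alpha\) with \(cP\in J\). Then \(P\in J+D[s]q_\alpha\) by B\'ezout's identity.
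\end{proof}

Once \(b_f\) is known, one may therefore skip Lines~\ref{l:b}--\ref{l:init} and run Lines~\ref{l:A}--\ref{l:B} on \(J+D[s]q_\alpha\), for each of the finitely many \(q_\alpha\). This requires neither \textsc{Modulo} nor the exact multiplicities \(n_\lambda\), which were the subject of the correction to \cite{Bla22}. We make no claim about running times.

\subsection{An example}
Let \(f=x_1^2+x_2^2+x_3^2\) and \(p=1\), so that \(b_f(s)=(s+1)(s+\frac32)\). Proposition~\ref{prop:test} gives \(\delta\in V^1\), and hence \(\partial_{x_i}\delta=2sx_if^{s-1}\in V^1\). Together with \eqref{eq:dictionary} and Corollary~\ref{cor:closed}, this shows that
\[ (f,\,sx_1,\,sx_2,\,sx_3,\,q_\alpha)\subseteq\mathfrak{a}_\alpha\subseteq(f,s). \]
For \(\alpha\leq\frac12\) we have \(q_\alpha=s\), so \(\mathfrak{a}_\alpha=(f,s)\) and \(I_1(f^\alpha)=R\).

For \(\frac12<\alpha\leq1\) we have \(q_\alpha=s(s+\frac12)\), and the ideal on the left has codimension one in \((f,s)\) as a vector space. If \(s\) were in \(\mathfrak{a}_\alpha\), then \(s\,c(s)f^{s-1}\in L\subseteq D[s]f^s\) for some \(c\) with \(c(-\frac12)\neq0\). This is impossible, since \(b_f(s-1)\) would divide \(s\,c(s)\). So the first inclusion is an equality, and its five generators form a Gr\"obner basis. Thus \(G_1V^\alpha\) is generated by \(\delta\) and the \(x_i\partial_t\delta\), and \(I_1(f^\alpha)=(x_1,x_2,x_3)\). As Lemma~\ref{lem:generators} predicts, the multiple \(sf=\sum_ix_i\cdot sx_i\) is not needed.

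\end{document}
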